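# UNIVERSALITY, RANDOM TURING MACHINES AND RANDOM WALKS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We show that almost every Turing machine with a read-only input tape and at least one work tape either never halts or is universal. As the number of states grows, the proportion of universal machines tends to a limit greater than 4/5. The same holds for ordinary multi-tape machines if the input may end in a periodic word. The proofs use branching random walks and the second moment method.

## Contents

1. Motivation
2. Turing machines and universality
3. Main results
4. Random walks on the tapes
5. Entrances and exits
6. Embedding a machine in a random program
7. The density of universal machines

## 1. Motivation

Universal Turing machines are normally obtained by careful design, and a long line of work beginning with C. Shannon [10] asks how small the design can be (see the survey [7]). This work says little about whether universality is exceptional or typical. S. Wolfram's Principle of Computational Equivalence predicts that the vast majority of rules whose behavior is not obviously simple are universal [12, p. 723]. In the note "Density of universal systems" [12, p. 1126], he records that he knows no way to estimate this density. He adds that he cannot even prove that it does not decrease as the rules become more complicated.

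The closest rigorous results that we know concern cellular automata. G. Theyssier [11] proved that almost all *captive* automata are intrinsically universal. L. Boyer and Theyssier [1] extended this to other families defined by local symmetries, where a fixed universal automaton has many independent chances to appear. J. Riedel and H. Zenil [9] gave experimental evidence for general cellular automata. For Turing machines, the known result points the other way. J. D. Hamkins and A. Miasnikov [3] showed that almost every machine with a one-way infinite tape falls off its end. They deduced that, in their model, almost every computably enumerable set is finite.

In this paper we determine the density of universal machines for any number $k\ge 2$ of two-way infinite tapes.

One cannot simply look for a copy of a fixed universal machine inside a random program. A fixed subprogram with more instructions than states occurs in a random $n$-state program with probability $O(1/n)$. We therefore replace each instruction by a computation lasting about $\log n$ steps, guided by a word written on the input tape. There are exponentially many choices for this word. Meanwhile the work heads perform random walks and damage the data, but the chance that they stay close and repair the damage decays only subexponentially. It turns out that a single word can guide all the computations at once.

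Several ingredients have familiar sources. Hamkins and Miasnikov observed that the head of a random machine performs a random walk until a state repeats. Reasoning backwards from the halting state is a standard tool in the Busy Beaver problem [6]. Confining a walk and then resetting the cells it has visited is the usual way to bound return probabilities on lamplighter groups from below (see [8]). Our second moment computation is organized like those for subgraphs of random graphs [4].

## 2. Turing machines and universality

**Convention 2.1.** Fix integers $k\ge2$ and $s\ge2$, and put $\Sigma=\{0,\dots,s-1\}$. A machine has $k$ two-way infinite tapes, each with its own head. Tape 1 is the *input tape* and the others are *work tapes*. As in [3], the blank $0$ is an ordinary symbol and may occur inside an input.

An *action* specifies a symbol to write and a move for every head. Thus the set of actions is $\Lambda=(\Sigma\times\{-1,0,1\})^k$, and it has $L=(3s)^k$ elements. Let $Q=\{q_1,\dots,q_n\}$. An *$n$-state program* $M$ is a map
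$$\delta:Q\times\Sigma^k\to(Q\cup\{\mathrm{halt}\})\times\Lambda .$$
An element of the domain is a *key*, and a key together with its value is an *instruction*. A computation starts in state $q_1$ with all heads at cell $0$. The input is written on tape 1 from cell $0$ rightwards, and all other cells are blank.

We consider two modes of operation. In *read-write mode* all writing is carried out. In *read-only mode* writing on tape 1 is ignored. A uniformly random program in read-only mode is then a uniformly random off-line Turing machine.

**Definition 2.2** (Density). The *density* of a set of programs is the limit, as $n\to\infty$, of the proportion of $n$-state programs belonging to it. A set is *generic* if it has density 1 and *negligible* if it has density 0.

Fix a universal one-tape machine $U$ over $\{0,1\}$. The set of words on which $U$ halts is then many-one complete among computably enumerable sets.

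**Definition 2.3** (Universal programs). Given words $u,w_0,w_1,v$ over $\Sigma$, encode a binary word $x=x_1\dots x_l$ by
$$e(x)=\begin{cases}u\,w_{x_1}\cdots w_{x_l}\,v&\text{in read-only mode,}\\ u\,w_{x_1}\cdots w_{x_l}\,vvv\cdots&\text{in read-write mode.}\end{cases}$$
A program $M$ is *universal* if these four words can be chosen so that, for every $x$, the program $M$ halts on $e(x)$ if and only if $U$ halts on $x$. It is *universal through the state $q$* if the same holds with "$M$ enters $q$" in place of "$M$ halts".

In read-only mode the input is finite, and the set $H(M)$ of words on which a universal program halts is many-one complete. Thus $M$ is universal in the classical sense of M. Davis [2]. In read-write mode our notion is what is called *semi-weak* universality [7].

## 3. Main results

A random program has no halting instruction with probability tending to $e^{-s^k}$. Our first theorem says that, apart from the way in which the answer is signalled, almost every machine is universal.

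**Theorem A.** *In either mode, the set of programs which are universal through one of their states is generic.*

Our main result concerns halting itself.

**Theorem B.** *There is a number $\theta=\theta(k,s)$ such that, in either mode:*

1. *The universal programs have density $\theta$.*
2. *The programs which never halt, whatever the initial contents of their tapes, have density $1-\theta$.*

*The number $\theta$ is the survival probability of the branching random walk of Definition 4.3, and*
$$\tfrac45<1-e^{-0.42\,s^k}\le\theta\le1-e^{-s^k}.$$

The simulations in both theorems are efficient. The four words have length $O(\log n)$. If $U$ halts on $x$ in $t$ steps, then $M$ needs $O((|x|+t)\log n)$ steps. The implied constants depend only on $k$, $s$ and $U$.

One can also tell quickly which alternative holds. In the terminology of [5], universality has polynomial-time generic-case complexity.

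**Theorem C.** *In either mode there is a polynomial-time partial algorithm which never errs and which answers on a generic set of programs. Its answer is either that the program never halts, or a list of words $u,w_0,w_1,v$ witnessing that it is universal.*

The following consequences are immediate.

**Corollary 3.1.** *Consider programs in read-only mode.*

1. *For a generic program, $H(M)$ is empty or many-one complete. In particular, the programs for which $H(M)$ is nonempty and computable, or has intermediate Turing degree, form a negligible set.*
2. *Emptiness, finiteness, computability and completeness of $H(M)$ are decidable in polynomial time on a generic set.*

**Example 3.2.** Take a binary read-only input tape and one binary work tape. For all large $n$, between 81% and 99% of the $n$-state machines are universal. Thus the conclusion of [3] that almost every computably enumerable set is finite fails in this model.

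We should point out what is not proved. Our method needs a second tape, and the density of universal one-tape machines remains open. In read-write mode the guiding word is destroyed as it is used, which is why it must be repeated periodically. We do not know what happens for finite inputs in that mode. Finally, we say nothing about the halting problem on the blank input.

## 4. Random walks on the tapes

By a *lazy walk* we mean a random walk on $\mathbb Z$ whose steps are uniform on $\{-1,0,1\}$. We first show that it costs little to prescribe the effect of a long sequence of actions.

**Definition 4.1.** Let $r,W,T$ be positive integers. A *goal* $\gamma$ consists of a sign $\pm$ and, for each work tape $i$, a word $y_i\in\Sigma^{[-W,W]}$ and an integer $z_i\in[-W-1,W+1]$. A sequence of $T$ actions *achieves* $\gamma$ if the following hold when it is executed with all heads starting at $0$.

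(i) Head 1 stays in $\pm\{0,\dots,r-1\}$ until the last step, which takes it to $\pm r$.

(ii) Each work head $i$ stays in the *window* $[-W,W]$ until the last step, after which it is at $z_i$. The window then contains $y_i$, whatever it contained before.

**Lemma 4.2.** *For every $\varepsilon>0$ there are $r\ge2$, $W$, $T$ and $\alpha\ge s^{-\varepsilon r}$ with the following property. For every goal $\gamma$ there is a set $A(\gamma)$ of exactly $\alpha L^T$ sequences, all of which achieve $\gamma$.*

*Proof.* Choose actions independently and uniformly. The heads perform lazy walks, and the conditions on different tapes are independent.

By the gambler's ruin formulas, head 1 reaches $r$ before $-1$ with probability $1/(r+1)$, and the mean time to reach one of these cells is $3r/2$. By Markov's inequality, it reaches $r$ first, and does so within $3r(r+1)$ steps, with probability at least $1/(2r+2)$. Hence there is $T$ with $r\le T\le3r(r+1)$ for which (i) has probability at least $1/(6r(r+1)^2)$. By symmetry this probability is the same for both signs.

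Let $0<\eta<1/7$ and $W=\lfloor\eta r\rfloor$, with $r$ so large that $W\ge1$ and $6W+2\le r$. On each work tape we ask only that the head stay in the window during the first $T-6W-2$ steps. Since $T\le6r^2$, Donsker's invariance principle shows that this has probability at least some $c(\eta)>0$ for all large $r$.

We prescribe the last $6W+2$ steps in terms of the position reached. The head waits as long as necessary, walks to $-W$, writes $y_i$ from left to right, and walks to $z_i$ without changing $y_i$.

Let $A(\gamma)$ be the resulting set. Its proportion $\alpha$ does not depend on $\gamma$, and
$$\alpha\ge\frac{\bigl(c(\eta)\,(3s)^{-6\eta r-2}\bigr)^{k-1}}{6r(r+1)^2}.$$
Choosing first $\eta$ small and then $r$ large gives $\alpha\ge s^{-\varepsilon r}$. □

The next process will describe computations read backwards from the halting state.

**Definition 4.3.** Consider the following branching random walk on $\mathbb Z^k$. The first generation is a Poisson number of particles at the origin, with mean $s^k$. For each $d\in\{-1,0,1\}^k$, a particle at $x$ has an independent Poisson number of children at $x+d$, with mean $3^{-k}s^{j}$. Here $j$ is the number of coordinates $i$ for which $x_i+d_i$ is not the $i$-th coordinate of the particle or of any of its ancestors. Let $\theta$ be the probability that the process survives forever.

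A particle is *extreme in coordinate $i$* if its $i$-th coordinate is maximal or minimal among those of itself and its ancestors. It is *extreme* if this holds for some $i$, and *leftmost* if its first coordinate is minimal.

**Lemma 4.4.** *Let a particle be extreme in coordinate $i$. With probability at least $1/5$ it has an infinite line of descent along which every other coordinate is unbounded below.*

*Proof.* By symmetry, suppose that the $i$-th coordinate is maximal. Thin the Poisson variables so that the mean is $3^{-k}s$ for steps setting a new maximum in coordinate $i$, and $3^{-k}$ for all other steps. Keep only descendants at distance $0$ or $1$ from the running maximum in that coordinate.

This gives a Galton–Watson process with two types, $0$ and $1$. Its probabilities of survival for $t$ generations are obtained from $(1,1)$ by iterating the monotone map
$$(\xi_0,\xi_1)\mapsto\bigl(1-e^{-(s+1)\xi_0/3-\xi_1/3},\ 1-e^{-(\xi_0+\xi_1)/3}\bigr).$$
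The image of $(1/5,1/12)$ is at least $(0.203,\,0.090)$, and so dominates $(1/5,1/12)$. Hence a particle of type $0$ has infinite progeny with probability at least $1/5$.

In the thinned process, the increments of the other coordinates are independent and uniform, given the family tree and coordinate $i$. Choose an infinite line of descent using only these latter data. Along it the other coordinates are lazy walks, which are almost surely unbounded below. □

**Proposition 4.5.** *The number $\theta$ satisfies the inequalities of Theorem B. Moreover, for every $K$, almost surely on survival some generation contains at least $K$ leftmost particles.*

*Proof.* The first generation is empty with probability $e^{-s^k}$, which gives the upper bound. A particle of the first generation has a Poisson number of children with mean $((2s+1)/3)^k\ge25/9$, and all of them are extreme. By Lemma 4.4 it has infinite progeny with probability at least $1-e^{-5/9}>0.42$. This gives the lower bound, since $s^k\ge4$.

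By Lemma 4.4, a particle extreme in a coordinate $i\ne1$ has a leftmost descendant with probability at least $1/5$. A particle extreme in coordinate 1 has, with probability at least $1/5$, a descendant extreme in coordinate 2. Applying the branching property at an earliest such descendant, we see that every extreme particle has a leftmost descendant with probability at least $1/25$.

The children of a leftmost particle with $d_1=0$ are leftmost, and their number is Poisson with mean at least $1/3$. Let $\mathcal E$ be the event that some generation contains $K$ leftmost particles. It follows that the conditional probability of $\mathcal E$, given the first $t$ generations, is at least a constant $c_K>0$ whenever generation $t$ contains an extreme particle. By Lévy's zero-one law, $\mathcal E$ holds almost surely on the event that infinitely many generations contain an extreme particle.

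A particle which is not extreme has $j=0$ for all $d$, so its number of children is Poisson with mean 1. Critical Galton–Watson trees are almost surely finite. Hence the process almost surely dies out if only finitely many generations contain an extreme particle. □

## 5. Entrances and exits

From now on $M$ is a uniformly random $n$-state program, and the mode is fixed.

**Definition 5.1.** An *entrance of size $D$* is a pair $(u_0,q)$, where $u_0$ is a word of length at most $D$ and $q\in Q$. We require that, on inputs beginning with $u_0$, head 1 first reach cell $|u_0|$ within $D$ steps, and do so in state $q$. The work tapes at that moment depend only on $u_0$ and are blank at distance more than $D$ from their heads.

An *exit of size $D$* is a pair $(q,\pi)$, where $q\in Q$ and the *pattern* $\pi$ assigns symbols to cells $0,\dots,D$ of tape 1 and to cells $-D,\dots,D$ of each work tape. The exit is *halting* if $M$, started in state $q$ on $\pi$ with its heads at $0$, halts within $D$ steps and scans only these cells.

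**Definition 5.2.** A *$(K,D)$-frame* consists of:

- $K$ entrances and $K$ exits of size $D$, whose $2K$ states are distinct;
- a set $Q_0\subseteq Q$ of at least $n-D$ further states;
- a set $R\subseteq Q\cup\{\mathrm{halt}\}$ containing $Q_0$ and the exit states.

The frame is *exposed* if we have revealed information about $\delta$ which determines it, and conditionally on which the following holds. The values $\delta(q,\rho)$, where $q$ is an entrance state or lies in $Q_0$, are independent and uniform on $R\times\Lambda$.

A *node of depth $t$* is the sequence of keys used by a computation of $M$ which halts at step $t$. Here the computation may start in any state and with any tape contents. A node determines the head movements and the initial contents of the cells it scans. Its *state* is the state in its first key, and its *parent* is obtained by deleting that key. The root is the empty sequence, with state halt.

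If there is no node of depth $D$ and no node with state $q_1$, we say that $M$ is *blocked at depth $D$*. Such a program never halts from $q_1$, whatever the tapes contain.

**Proposition 5.3.** *Let $K\ge1$ and $\eta>0$. There is $D$ such that the following hold for all large $n$.*

1. *With probability at least $1-\eta$ we can expose a $(K,D)$-frame whose exit states are not visited on the way to its entrances.*
2. *With probability at least $\theta-\eta$ we can expose a $(K,D)$-frame all of whose exits are halting.*
3. *With probability at least $1-\theta-\eta$ the program is blocked at depth $D$.*

*Proof.* We first find entrances. Choose $j$ with $s^j\ge K$. For each $u_0\in\Sigma^j$, run $M$ until head 1 reaches cell $j$, but for at most $D_1$ steps, revealing instructions as they are needed. At most $s^jD_1$ instructions are revealed. So, with probability $1-O(1/n)$, each leads to a state in $Q$ not met before.

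Up to this error no run repeats a key, and in each run head 1 performs a lazy walk. By recurrence we can choose $D_1$ so that all runs reach cell $j$ with probability at least $1-\eta/4$. Two runs agree until they scan a cell where their inputs differ. There they use different keys, and afterwards they visit different states. We thus obtain $K$ entrances with distinct states, none of whose keys has been used.

For (1), take as exits any $K$ states not yet met, with blank patterns. Let $Q_0$ consist of the other states not yet met, and let $R=Q\cup\{\mathrm{halt}\}$.

For (2) and (3) we first explore the tree of nodes, one generation at a time. To find the children of a node with state $q$, reveal all instructions leading to $q$. Consider such an instruction with a given vector of moves. On each tape, the cell it scans is either scanned later by the node or is new. In the first case the symbol left in that cell must be the one the node requires. This is a condition on the symbol written or, on a read-only tape, on the symbol read. In the second case there is no condition.

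If $j$ of the $k$ cells are new, there are therefore $s^{k+j}$ admissible choices of symbols read and written. Each of the $n-O(1)$ states not yet met realizes each choice with probability $(1+o(1))/(nL)$, and different keys are independent. Hence the numbers of children with the various vectors of moves converge to independent Poisson variables with means $s^{k+j}/L=3^{-k}s^j$. At the root all cells are new.

Up to any fixed depth, the number of instructions revealed is bounded in probability. With probability $1-o(1)$, the states in their keys are thus distinct and different from $q_1$. Consequently the tree up to any fixed depth converges in law to the process of Definition 4.3. The position of a particle records where the heads are at the first step of the node, relative to their positions at its last step. This proves (3) for large $D$.

A leftmost particle corresponds to a node in which head 1 never scans a cell to the left of its starting cell. Such a node, padded with blanks, gives a halting exit. By Proposition 4.5 there is $D_2$ such that, with probability at least $\theta-\eta/2$, one of the first $D_2$ generations contains $K$ leftmost nodes. Stop at the first such generation, before revealing the instructions leading to its states.

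Let $R$ be the set of states whose incoming instructions have not been revealed. It contains the $K$ exit states, and all unrevealed values are independent and uniform on $R\times\Lambda$. Now find entrances as above. The argument is unchanged, since the actions are still uniform and $|R|=n-O(1)$. Let $Q_0$ be the set of states met in neither exploration. Taking $D$ large enough to bound $j$, $D_1$, $D_2$ and, outside an event of probability $\eta/8$, the number of states met, we obtain (2). □

## 6. Embedding a machine in a random program

We first replace $U$ by a machine $V$ of convenient form. It has one binary tape, initially blank, a finite set $P$ of states containing the initial state $p_0$, and one further state, stop. At each step $V$ is handed the next bit $\sigma$ of an infinite sequence. Its state $p$, the bit $\sigma$ and the scanned symbol $b$ determine a new state $p'$, a symbol $b'$ to write, and a move $\mu$.

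The states in $P$ are divided into *loading* and *running* states. On the sequence $1x_11x_2\dots1x_l\,000\dots$ the machine spends $2l+1$ steps in loading states, copying these bits to its tape. It then passes to the running states and ignores $\sigma$. It walks back and imitates $U$ on $x$, using two cells for each cell of $U$, the first of which marks the pair as used. If $U$ halts, $V$ moves to a blank cell to the right of all nonblank cells and stops. Thus $V$ stops if and only if $U$ halts on $x$. If $U$ takes $t$ steps, then $V$ takes $O(l+t)$.

**Convention 6.1.** Put $N=4|P|+2$. Take $r,W,T,\alpha$ from Lemma 4.2 with $\varepsilon=1/(8N)$, and put
$$\beta=s^{-r/(8N)}<1.$$
These constants depend only on $k,s,U$. Let $m$ be the least integer with $\beta^m\le n^{-3N}$, so that $m$ has order $\log n$. Fix an exposed $(K,D)$-frame, and assume that $n$ is so large that $m>3D$.

Choose an entrance $(u_0,q)$, an exit $(q',\pi)$ and *free words* $f_1,\dots,f_m\in\Sigma^{r-1}$. A *block* is a word $\sigma F$ of length $(m+D)r$, where $\sigma\in\{0,1\}$ and $F$ is defined as follows. Number the cells of the block from $0$. Cells $(j-1)r+1,\dots,jr-1$ carry $f_j$. Cells $mr,\dots,mr+D$ carry the part of $\pi$ on tape 1. The other cells of $F$ are blank. Our four words will be
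$$u=u_0\,0F,\qquad w_0=1F\,0F,\qquad w_1=1F\,1F,\qquad v=0F\,0F.\tag{1}$$

We now build a directed graph $\Gamma$. Start with the vertices $P\cup\{\mathrm{stop},\iota,\tau\}$ and join them by $N$ paths with disjoint interiors, called *tasks*:

- an *initial task* from $\iota$ to $p_0$;
- an *ordinary task* from $p$ to $p'$ for each triple $(p,\sigma,b)$;
- a *final task* from stop to $\tau$.

Each task is a concatenation of *segments* of $T$ edges. Each segment is assigned a goal, measured from the head positions at its start.

*Goals on tape 1.* A task begins at cell $0$ of a block $\sigma F$, where $\sigma=0$ for the initial and final tasks. The final task has $m$ segments going right, so it ends on the pattern $\pi$. In read-only mode, an ordinary task leaving a running state has $m$ segments going right and then $m$ going left, so it returns to its starting cell. Every other task has $m+D$ segments going right, so it ends at the start of the next block.

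*Goals on the work tapes.* In *standard position*, the tape of $V$ is written on every $(W+1)$-th cell of tape 2, and head 2 is on the cell scanned by $V$. All other work cells are blank.

- In the initial task, every segment leaves its windows blank. The work heads move one cell per segment, $D$ cells left and then $2D$ cells right, and then remain in place. This erases what the entrance left on the work tapes.
- In the ordinary task for $(p,\sigma,b)$, every segment leaves $b'$ at the center of the window of tape 2, and blanks elsewhere in the windows. The work heads return to their places, except that the last segment moves head 2 by $\mu(W+1)$.
- In the final task, the work heads move one cell per segment, $2D$ cells right and then $D$ cells left, and then remain in place. On the way they write the work-tape part of $\pi$ in cells $0,\dots,2D$, counted from their starting cells, and change nothing else. All windows used here lie in a region which is blank when $V$ stops.

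Call a segment *main* if it crosses one of the free words. Every task has at least $m$ main segments and at most $2m$ segments in all. Each free word is crossed by at most $2N$ segments, and at most $ND$ segments are not main. The number $E$ of edges of $\Gamma$ is $O(\log n)$.

**Definition 6.2.** A *plan* consists of:

- an entrance and an exit from the frame;
- free words $f_1,\dots,f_m$;
- a sequence from $A(\gamma)$ for each segment, where $\gamma$ is its goal;
- a labeling of the vertices of $\Gamma$ by distinct states, in which $\iota$ has the entrance state, $\tau$ has the exit state, and all other labels lie in $Q_0$.

The initial contents of all cells scanned during a task are known from the description above. Executing the chosen actions therefore determines the symbols $\rho\in\Sigma^k$ read at each edge. An edge with tail label $q$, head label $q'$ and action $a$ thus carries the instruction $\delta(q,\rho)=(q',a)$. The plan is *realized* if $M$ has all these instructions.

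The $E$ keys of a plan are distinct. Indeed, only vertices in $P$ have more than one outgoing edge, and their four edges read the four different tuples $(\sigma,b,0,\dots,0)$.

**Lemma 6.3.** *Suppose that a plan is realized, and define $e(x)$ using (1). On input $e(x)$, the program $M$ reaches the entrance and then follows a path in $\Gamma$. If $U$ halts on $x$, the path ends at $\tau$ with the pattern $\pi$ in place under the heads. Otherwise it goes on forever and never visits $\tau$.*

*Proof.* The initial task crosses the block $0F$ at the end of $u$ and leaves the work tapes blank. By induction, after $t$ further tasks $M$ is in the state labeling the state of $V$ at time $t$, and its work tapes are in standard position. Also, head 1 is at the start of an intact block whose first symbol is the next bit handed to $V$.

To check the last assertion, note that in read-write mode no task scans a cell of the following block. In read-only mode the loading tasks use up all blocks except the last $0F$, and the running tasks keep returning to its start.

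If $V$ stops, the final task puts the heads on $\pi$. The part of $\pi$ on tape 1 is intact, because the final task does not scan it. □

Our main technical result is that some plan is likely to be realized.

**Proposition 6.4.** *There is a constant $C=C(k,s,U)$ with the following property. Given an exposed $(K,D)$-frame, some plan is realized with conditional probability at least*
$$(1+C/K)^{-2}-o(1).$$
*Here $o(1)$ tends to $0$ as $n\to\infty$ with $K$ and $D$ fixed, uniformly over frames.*

*Proof.* Let $X$ be the number of realized plans. By the Cauchy–Schwarz inequality, it suffices to prove
$$\mathbb E X^2/(\mathbb E X)^2\le(1+C/K)^2+o(1).$$
Every plan is realized with probability $(|R|L)^{-E}$. Given plans $\omega$ and $\omega'$, call an edge of $\Gamma$ *shared* if its instruction in $\omega'$ is also an instruction of $\omega$. If there are $j$ shared edges, the probability that both plans are realized is either $0$ or $(|R|L)^{j-2E}$. Hence
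$$\frac{\mathbb E X^2}{(\mathbb E X)^2}\le1+\max_\omega\sum_{S\ne\emptyset}(|R|L)^{|S|}\Pr(\text{all edges of $S$ are shared}).\tag{2}$$
Here $S$ runs over sets of edges of $\Gamma$, and the probability refers to a uniformly random plan $\omega'$.

All sets $A(\gamma)$ have the same size. So the entrance, exit, free words and labels from $Q_0$ in $\omega'$ are independent and uniform. Given these, its action sequences are independent and uniform in their sets $A(\gamma)$.

Fix $\omega$, and regard $S$ as a subgraph. An *arc* of $S$ is a maximal subpath of a task contained in $S$. We use the following notation:

- $c$ is the number of arcs;
- $g$ is the number of the vertices $\iota,\tau$ lying in $S$, and $\nu$ is the number of other vertices of $S$;
- $h$ and $h'$ are the numbers of main segments and of other segments contained entirely in $S$.

At most $h+h'+2c$ segments have an edge in $S$, and $h'\le ND$.

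Suppose that $S$ is shared. Let $\phi$ send each edge of $S$ to the edge carrying the same instruction in $\omega$. Since the labels of $\omega$ are distinct, $\phi$ maps arcs to directed paths. Such a path has at most $2mT$ edges, and each task has at least $mT$. The path is therefore determined by its first vertex and at most two choices among four edges. So there are at most $(16E)^c$ possibilities for $\phi$. If $\iota$ or $\tau$ lies in $S$, then $\phi$ fixes it, since entrance and exit states label no other vertices.

A given $\phi$ imposes three kinds of conditions on $\omega'$.

(a) It prescribes $\nu$ labels from $Q_0$, and $g$ of the two choices of entrance and exit. Since $\nu=O(\log n)$, this has probability at most $(1+o(1))n^{-\nu}K^{-g}$.

(b) It prescribes the actions on $S$. For a segment with $j\ge1$ edges in $S$, this has probability at most $L^{T-j}/(\alpha L^T)$. The total probability is at most $\alpha^{-h-h'-2c}L^{-|S|}$.

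(c) It prescribes all moves and all symbols read in a main segment contained in $S$. Such a segment scans every cell of the free word it crosses, and in either mode it reads the original symbol on its first visit. So that free word is prescribed. At least $h/(2N)$ free words are prescribed in this way, which has probability at most $s^{-(r-1)h/(2N)}$.

These bounds may be multiplied. Since $\alpha^{-1}\le s^{r/(8N)}$ and $r-1\ge r/2$, we have $\alpha^{-1}s^{-(r-1)/(2N)}\le\beta$. As $|R|\le n+1$, the contribution of the pair $(S,\phi)$ to (2) is at most
$$(1+o(1))\;n^{|S|-\nu}\,K^{-g}\,\alpha^{-2c-h'}\,\beta^{h}.\tag{3}$$
There are at most $E^{2c}$ sets $S$ with $c$ arcs. Put $Y=16\alpha^{-2}E^3=O(\log^3n)$. Then the sum of $\alpha^{-2c}$ over all pairs $(S,\phi)$ with $c$ arcs is at most $Y^c$. Note also that $\alpha^{-h'}\le\alpha^{-ND}$ is bounded independently of $n$. We divide the pairs into three classes.

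*Case 1: $h\ge m$.* Counted arc by arc, $S$ has $|S|+c$ vertices. At most $2N$ of these are ends of tasks, and the rest are distinct. Thus $\nu\ge|S|+c-2N$. Since $\beta^h\le n^{-3N}$, these pairs contribute at most
$$O(1)\sum_{c\ge1}n^{-N}(Y/n)^c=o(1).$$

In the remaining cases $h<m$, so $S$ contains no entire task. Each component of $S$ is then a tree containing at most one vertex which is an end of a task, and it has at most $2N$ arcs. A component containing $\iota$ or $\tau$ is a single arc. If $c'$ is the number of other components, then $\nu-|S|=c'$ and $c\le2Nc'+2$.

*Case 2: $h<m$ and $c'\ge1$.* Since $Y$ is polylogarithmic in $n$, these pairs contribute at most
$$O(1)\sum_{c'\ge1}n^{-c'}\sum_{c\le2Nc'+2}Y^c=o(1).$$

*Case 3: $h<m$ and $c'=0$.* Now $S$ consists of the first $l_1$ edges of the initial task and the last $l_2$ edges of the final task, with $l_1,l_2$ not both zero. Both pieces lie within main segments. Thus
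$$h'=0,\qquad c=g,\qquad \nu=|S|,\qquad h=\lfloor l_1/T\rfloor+\lfloor l_2/T\rfloor.$$
The map $\phi$ fixes $\iota$ and $\tau$ when they are present, and tasks do not branch, so $\phi$ is the identity on $S$. Put $C=\alpha^{-2}T/(1-\beta)$, so that $\alpha^{-2}\sum_{l\ge1}\beta^{\lfloor l/T\rfloor}\le C$. By (3), these pairs contribute at most
$$(1+o(1))\bigl((1+C/K)^2-1\bigr).$$

Adding the three contributions in (2) completes the proof. □

## 7. The density of universal machines

**Theorem A.** *In either mode, the set of programs which are universal through one of their states is generic.*

*Proof.* Expose a frame as in Proposition 5.3(1). If a plan is realized, then by Lemma 6.3 the program is universal through the exit state of that plan. By Proposition 6.4, the lower limit of the probability of this event is at least $(1-\eta)(1+C/K)^{-2}$. Since $C$ does not depend on $K$ or $D$, we may let $\eta\to0$ and $K\to\infty$. □

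**Theorem B.** *In either mode, the universal programs have density $\theta$, and the programs which never halt have density $1-\theta$.*

*Proof.* Expose a frame as in Proposition 5.3(2). If a plan is realized, its exit is halting, so Lemma 6.3 shows that $M$ halts on $e(x)$ exactly when $U$ halts on $x$. The universal programs therefore have lower density at least $(\theta-\eta)(1+C/K)^{-2}$ for all $\eta$ and $K$, and hence at least $\theta$.

By Proposition 5.3(3), the programs which never halt have lower density at least $1-\theta$. The two sets are disjoint, so both densities exist and have the stated values. The bounds on $\theta$ were proved in Proposition 4.5. □

The efficiency claims of Section 3 follow from the construction. For large $n$ we have $D<m$. So a block has length at most $2mr$, a task takes at most $2mT$ steps, and the entrance and exit take at most $m$ steps each. The constants $r$, $T$ and the order of $m$ do not depend on $K$ or $D$.

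**Theorem C.** *In either mode, a polynomial-time partial algorithm which never errs certifies, for a generic program, that it never halts or that it is universal.*

*Proof.* The algorithm tries every $D\le\log\log n$ with $3D<m$. It tries all states and all contents of the cells within distance $D$ of the heads, simulating $D$ steps in each case. In polynomial time this lists the nodes of depth at most $D$, the entrances of size $D$ and the halting exits of size $D$. If $M$ is blocked at depth $D$, the algorithm answers that $M$ never halts.

Otherwise it tries all entrances, all halting exits, all free words and all assignments of states to $P\cup\{\mathrm{stop}\}$. There are $s^{(r-1)m}=n^{O(1)}$ choices of free words and $n^{|P|+1}$ assignments. For each choice it runs $M$ through the $N$ tasks. It checks that every segment achieves its goal and that every task ends in the assigned state. If the check succeeds, the induction in Lemma 6.3 shows that the words (1) witness universality, and the algorithm outputs them.

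Thus the algorithm runs in polynomial time and never errs. It answers whenever $M$ is blocked, or realizes a plan with a halting exit, for one of the values of $D$ tried. Every fixed $D$ is tried once $n$ is large. By the proof of Theorem B, the algorithm therefore answers with probability tending to 1. □
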